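# A short proof of the strong consistency of periodogram frequency estimators for stationary real harmonizable symmetric α-stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary real harmonizable symmetric $\alpha$-stable process is a series of sinusoids whose random frequencies follow its spectral density. The main result of Hoang and Spodarev on these non-ergodic processes is that iterated maximization of the periodogram recovers the frequencies from $n$ observations of one path, almost surely and with error $o(1/n)$. We give a short proof for all $\alpha\in(0,2)$ which never expands the periodogram of the series. Birkhoff's theorem makes the tail of the series small in mean square, and the Cauchy–Schwarz inequality then removes it at all frequencies at once. Our statement accounts for aliasing and for a sign that cannot be identified from the path. The non-ergodic limit of the empirical characteristic function and the consistency of the spectral density estimator follow from the same tail estimate.

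## 1. Introduction

Harmonizable processes form one of the three components in Rosiński's decomposition of stationary symmetric $\alpha$-stable ($S\alpha S$) processes [12]. For $\alpha<2$ they are not ergodic [3], so time averages along one path need not converge to expectations.

A stationary real harmonizable (SRH) $S\alpha S$ process has the form

$$X(t)=\operatorname{Re}\int_{\mathbb R}e^{itx}M(dx),\qquad t\in\mathbb R,$$

where $0<\alpha<2$ and $M$ is an isotropic complex $S\alpha S$ random measure with finite control measure. We take the control measure to be $f(x)\,dx$ for a symmetric probability density $f$, the *spectral density*. Nothing else is assumed about $f$.

Hoang and Spodarev [5] showed how to estimate $f$ from a single path. They locate the highest peak of the periodogram, subtract the corresponding sinusoid, repeat, and apply a kernel density estimator to the resulting frequencies. The central result is the strong consistency of this iteration [5, Theorem 4], which is also the basis of their later work [6]. Our theorem numbers and comments on [5] refer to its arXiv version.

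The proof in [5] writes the periodogram as a double series over pairs of frequencies and then adapts the arguments of Walker [15] and Hannan [4]. The difficulty is the infinite number of sinusoids. Their frequencies are dense in the support of $f$, and for $\alpha\geq1$ their amplitudes are not summable, so termwise bounds do not control the series. Moreover, control is needed at the maximizer of the periodogram, which moves with $n$.

We avoid the expansion altogether. The Fourier transform of a sample is bounded, at every frequency, by the root mean square of the sample. For the tail of the series this quantity is small by the ergodic theorem. Only finitely many sinusoids remain, and one inequality then locates the maximizer. The complete proof consists of Lemma 1 and three short steps in Section 4.1.

The ingredients are classical. The iteration is described in [11, 15], and deducing the rate $o(1/n)$ from the Dirichlet kernel is Hannan's idea [4]. Lemma 1 says that the paths are almost periodic in the sense of Besicovitch [2], and the Cauchy–Schwarz bound is a standard device of that theory. Such almost periodicity is known for systems with discrete spectrum, see [9], and a similar use of Birkhoff's theorem on the infinite torus appears in [7]. Time averages of series of harmonics were studied by Ślęzak [14], on whose work [5] builds, and by Baxevani and Podgórski [1]. Our contribution is to combine these tools into a short proof of the consistency theorem.

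The statement in [5] needs two corrections. A frequency above the Nyquist frequency is recovered as its alias. Also, the coefficient of the sine term must be taken with respect to the nonnegative frequency. Remark 2 shows that no estimator can avoid these corrections. They impose no additional hypothesis on $\alpha$, $f$ or the sampling step.

Section 2 fixes the series representation and proves the tail estimate. Section 3 derives the non-ergodic limit of sample functions from it. Section 4, which does not depend on Section 3, proves the main theorem and applies it to the estimation of $f$.

## 2. Preliminaries

### 2.1. Series representation

By the LePage representation [13, Proposition 6.6.4], $X$ has the finite-dimensional distributions of

$$X(t)=\sum_{k=1}^\infty\big(a_k\cos(tZ_k)+b_k\sin(tZ_k)\big),\qquad (a_k,b_k)=C\,\Gamma_k^{-1/\alpha}\big(G_k^{(1)},G_k^{(2)}\big).\tag{1}$$

Here $C>0$ is a constant, the $\Gamma_k$ are the arrival times of a unit rate Poisson process, the $G_k^{(1)},G_k^{(2)}$ are i.i.d. standard normal, and the $Z_k$ are i.i.d. with density $f$. These sequences are independent. The quantities to be estimated are defined by (1), so we work with this version of $X$ and put $X(t)=0$ wherever the series diverges.

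Write $a_k-ib_k=R_ke^{i\Theta_k}$ with $R_k\geq 0$. The $k$-th term of (1) becomes $R_k\cos(\Theta_k+tZ_k)$. By rotation invariance of the normal law, the phases $\Theta_k$ are i.i.d. uniform on $\mathbb T=\mathbb R/2\pi\mathbb Z$ and independent of

$$\mathcal G=\sigma(R_k,Z_k:k\geq1).$$

Since $\Gamma_k/k\to1$ a.s. and $\mathbb E\sum_k k^{-2/\alpha}\big((G_k^{(1)})^2+(G_k^{(2)})^2\big)<\infty$, we have

$$\sum_{k=1}^\infty R_k^2<\infty\quad\text{a.s.}\tag{2}$$

Given $(\Gamma_k)$, the amplitudes are independent with continuous laws. They can therefore a.s. be arranged as $R_{[1]}>R_{[2]}>\dots>0$, where $[k]$ denotes the index of the $k$-th largest. This permutation is independent of $(Z_k)$, so the $Z_{[k]}$ are again i.i.d. with density $f$. Put

$$S_k(t)=R_{[k]}\cos(\Theta_{[k]}+tZ_{[k]}),\qquad Y_K=X-S_1-\dots-S_K .$$

### 2.2. Ergodic theorem and the tail of the series

We use Birkhoff's theorem in the following form, which does not require ergodicity [8, Theorem 10.6 and Corollary 10.9].

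**Theorem 1 (Birkhoff).** *Let $(\tau_t)$ be a measurable, measure-preserving flow on a probability space, let $g$ be integrable, and let $\delta>0$. Then $n^{-1}\sum_{j=1}^n g\circ\tau_{j\delta}$ and $T^{-1}\int_0^Tg\circ\tau_t\,dt$ converge a.s., and both limits have the same expectation as $g$.*

**Lemma 1.** *Fix $\delta>0$. Almost surely, the limits*

$$\varepsilon_K=\lim_{n\to\infty}\Big(\frac1n\sum_{j=1}^nY_K(j\delta)^2\Big)^{1/2},\qquad \eta_K=\lim_{T\to\infty}\Big(\frac1T\int_0^TY_K(t)^2dt\Big)^{1/2}$$

*exist and are finite for all $K$, and $\liminf_K\varepsilon_K=\liminf_K\eta_K=0$.*

*Proof.* Condition on $\mathcal G$. Then $Y_K(t)$ is a fixed measurable function of $(\Theta_k+tZ_k)_{k\geq1}\in\mathbb T^{\mathbb N}$, and translation by $(tZ_k)_{k\geq1}$ preserves the law of the phases. By (2), $Y_K(0)$ is a series of independent centred variables with summable variances, so it converges a.s. and in $L^2$. Theorem 1 shows that the limits exist and that

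$$\mathbb E[\varepsilon_K^2\mid\mathcal G]=\mathbb E[\eta_K^2\mid\mathcal G]=\mathbb E[Y_K(0)^2\mid\mathcal G]=\frac12\sum_{l>K}R_{[l]}^2 .$$

The right-hand side tends to $0$ as $K\to\infty$, and Fatou's lemma finishes the proof. ∎

## 3. Non-ergodic limits of time averages

Let $J_0(s)=\frac1{2\pi}\int_0^{2\pi}e^{is\cos u}du$ be the Bessel function of order $0$.

**Theorem 2.** *Almost surely, for all $\lambda,\mu\in\mathbb R$ and $h\geq0$,*

$$\lim_{T\to\infty}\frac1T\int_0^Te^{i(\lambda X(t)+\mu X(t+h))}dt=\prod_{k=1}^\infty J_0(\rho_k),\qquad \rho_k=R_k\,\big|\lambda+\mu e^{ihZ_k}\big| .$$

*Proof.* The $Z_k$ are independent and have a density, so a.s. they are linearly independent over $\mathbb Q$. Hence the time average of a continuous function on $\mathbb T^K$ along $(\Theta_{[l]}+tZ_{[l]})_{l\leq K}$ converges to its mean over $\mathbb T^K$. This is the Kronecker–Weyl theorem: it is immediate for characters, and these span a dense subspace. With $S_1+\dots+S_K$ in place of $X$, the limit is therefore $\prod_{l\leq K}J_0(\rho_{[l]})$.

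By $|e^{iu}-e^{iv}|\leq|u-v|$ and the Cauchy–Schwarz inequality, restoring $Y_K$ changes the average by at most $(|\lambda|+|\mu|)\eta_K+o(1)$. The infinite product converges absolutely by (2), since $|1-J_0(s)|\leq s^2/4$. Now let $K\to\infty$ along a sequence with $\eta_K\to0$. ∎

**Remark 1.** The choice $\mu=0$ gives the limit $\prod_kJ_0(\lambda R_k)$ of [5, Theorem 3]. By independence of the phases it equals $\mathbb E[e^{i\lambda X(t)}\mid\mathcal G]$. The $\sigma$-algebra used in [5] also contains the phases and should be replaced by $\mathcal G$. The choice $\lambda=-\mu$ gives the limit $\prod_kJ_0(2\mu R_k\sin(hZ_k/2))$ for the lag process.

## 4. Estimation of the spectral density

### 4.1. Iterated periodogram maximization

Fix $\delta>0$ and observe $x(j)=X(j\delta)$ for $j=1,\dots,n$. For a real vector $y$ put

$$F_ny(\theta)=\frac1n\sum_{j=1}^ny(j)e^{-ij\theta},\qquad \|y\|_n=\Big(\frac1n\sum_{j=1}^ny(j)^2\Big)^{1/2}.$$

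The Cauchy–Schwarz inequality gives

$$\sup_\theta|F_ny(\theta)|\leq\|y\|_n.\tag{3}$$

The *periodogram* $|F_ny|^2$ is even and $2\pi$-periodic, so it attains its global maximum in $[0,\pi]$.

The estimators of [5] are defined recursively, starting from $x_n^{(0)}=x$. In step $k$, let $\hat\omega_{k,n}\in[0,\pi]$ be any maximizer of the periodogram of $x_n^{(k-1)}$, and set

$$\hat Z_{k,n}=\hat\omega_{k,n}/\delta,\qquad \hat s_{k,n}(j)=\hat a_{k,n}\cos(j\hat\omega_{k,n})+\hat b_{k,n}\sin(j\hat\omega_{k,n}),\qquad x_n^{(k)}=x_n^{(k-1)}-\hat s_{k,n}.$$

The coefficients $\hat a_{k,n},\hat b_{k,n}$ are obtained either by least squares, minimizing $\|x_n^{(k)}\|_n$, or from the explicit formula

$$\tfrac12\big(\hat a_{k,n}-i\hat b_{k,n}\big)=F_nx_n^{(k-1)}(\hat\omega_{k,n}).\tag{4}$$

Both versions occur in [5], and we treat both.

Define $\zeta_k\in[0,\pi/\delta]$ and $\sigma_k\in\{-1,1\}$ by $Z_{[k]}\equiv\sigma_k\zeta_k\pmod{2\pi/\delta}$. If $|Z_{[k]}|<\pi/\delta$, then $\zeta_k=|Z_{[k]}|$ and $\sigma_kb_{[k]}$ is the coefficient of $\sin(t|Z_{[k]}|)$ in (1).

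**Theorem 3.** *Let $X$ be an SRH $S\alpha S$ process with $0<\alpha<2$ and symmetric spectral density $f$, and let $\delta>0$. Almost surely, for every $k\geq1$,*

$$\lim_{n\to\infty}n\big(\hat Z_{k,n}-\zeta_k\big)=0,\qquad\lim_{n\to\infty}\hat a_{k,n}=a_{[k]},\qquad\lim_{n\to\infty}\hat b_{k,n}=\sigma_kb_{[k]}.$$

*In particular, $n(\hat Z_{k,n}-|Z_{[k]}|)\to0$ a.s. on the event $\{|Z_{[k]}|<\pi/\delta\}$.*

*Proof.* Put $\omega_l=\delta\zeta_l$ and $c_l=(a_{[l]}-i\sigma_lb_{[l]})/2$. Then $|c_l|=R_{[l]}/2$ and

$$s_l(j):=S_l(j\delta)=c_le^{ij\omega_l}+\bar c_le^{-ij\omega_l}.$$

Almost surely, the $\omega_l$ are distinct points of $(0,\pi)$, we have $|c_1|>|c_2|>\dots>0$, and the conclusion of Lemma 1 holds. Fix such an outcome. The rest of the proof is deterministic.

Let $D_n(u)=n^{-1}\sum_{j=1}^ne^{iju}$. Then $D_n(0)=1$, $|D_n|\leq1$, and

$$|D_n(u)|=\frac{|\sin(nu/2)|}{n|\sin(u/2)|},\qquad u\notin2\pi\mathbb Z.\tag{5}$$

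In particular, $D_n\to0$ uniformly on every set at positive distance from $2\pi\mathbb Z$.

We prove the theorem by induction on $k$, together with the claim $\|\hat s_{k,n}-s_k\|_n\to0$. Assume this claim for all smaller indices, which is no assumption when $k=1$. Abbreviate $r_n=x_n^{(k-1)}$, $\hat\omega_n=\hat\omega_{k,n}$ and $u_n=\omega_k-\hat\omega_n$.

*Step 1: only the nearest frequency matters.* Fix $K>k$. By Lemma 1 and the induction hypothesis,

$$\Big\|r_n-\sum_{l=k}^Ks_l\Big\|_n\leq\|Y_K(\delta\,\cdot)\|_n+\sum_{l<k}\|s_l-\hat s_{l,n}\|_n=\varepsilon_K+o(1).$$

By (3), the same bound holds uniformly in $\theta$ for the difference between $F_nr_n(\theta)$ and the finite sum

$$\sum_{l=k}^K\big(c_lD_n(\omega_l-\theta)+\bar c_lD_n(-\omega_l-\theta)\big).$$

For $\theta\in[0,\pi]$, let $\omega_{\ell(\theta)}$ be a nearest point to $\theta$ among $\omega_k,\dots,\omega_K$. Apart from $\omega_{\ell(\theta)}-\theta$, all arguments of $D_n$ in this sum are bounded away from $2\pi\mathbb Z$, uniformly in $\theta$. Hence

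$$\sup_{\theta\in[0,\pi]}\big|F_nr_n(\theta)-c_{\ell(\theta)}D_n(\omega_{\ell(\theta)}-\theta)\big|\leq\varepsilon_K+o(1).\tag{6}$$

*Step 2: comparison of two values.* Take any $K>k$ with $2\varepsilon_K<|c_k|-|c_{k+1}|$, and put $\ell_n=\ell(\hat\omega_n)$. Since $\hat\omega_n$ is a maximizer, $|F_nr_n(\hat\omega_n)|\geq|F_nr_n(\omega_k)|$. Applying (6) to both sides gives

$$|c_{\ell_n}|\,|D_n(\omega_{\ell_n}-\hat\omega_n)|\geq|c_k|-2\varepsilon_K-o(1).\tag{7}$$

For large $n$ the right-hand side exceeds $|c_{k+1}|$, which forces $\ell_n=k$. Thus (7) and (6) yield

$$\liminf_n|D_n(u_n)|\geq1-\frac{2\varepsilon_K}{|c_k|},\qquad\limsup_n\big|F_nr_n(\hat\omega_n)-c_kD_n(u_n)\big|\leq\varepsilon_K.$$

The left-hand sides do not depend on $K$, and $\varepsilon_K$ can be made arbitrarily small by Lemma 1. Therefore

$$|D_n(u_n)|\to1,\qquad F_nr_n(\hat\omega_n)-c_kD_n(u_n)\to0.\tag{8}$$

*Step 3: the rate and the coefficients.* Since $|u_n|\leq\pi$, formula (5) gives $n|u_n|\,|D_n(u_n)|\leq\pi$. By (8), the sequence $nu_n$ is bounded. By (5) and (8), a nonzero limit point $v$ would satisfy $|\sin(v/2)|=|v/2|$, which is impossible. Hence $nu_n\to0$, which is the first assertion.

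Now $|D_n(u_n)-1|\leq n|u_n|\to0$, so (8) gives $F_nr_n(\hat\omega_n)\to c_k$. Put $\hat c_n=(\hat a_{k,n}-i\hat b_{k,n})/2$. Under (4), we have just shown that $\hat c_n\to c_k$. For least squares, the normal equations read

$$F_nr_n(\hat\omega_n)=\hat c_n+\overline{\hat c_n}\,D_n(-2\hat\omega_n).$$

Here $D_n(-2\hat\omega_n)\to0$ because $\hat\omega_n\to\omega_k\in(0,\pi)$. So $\hat c_n$ is bounded, and again $\hat c_n\to c_k$. This proves the other two assertions. Finally,

$$\|\hat s_{k,n}-s_k\|_n\leq2|\hat c_n-c_k|+2|c_k|\,n|u_n|\to0,$$

which completes the induction. ∎

**Remark 2.** In [5, Theorem 4] the limits are written as $|Z_{[k]}|$ and $b_{[k]}$. Neither can be attained in general, by any estimator.

(i) Reduce every $Z_k$ modulo $2\pi/\delta$ to $(-\pi/\delta,\pi/\delta]$. This gives another SRH $S\alpha S$ process with a symmetric spectral density and with exactly the same observations $x(j)$. If $f$ has mass outside this interval, no estimator can converge a.s. to $|Z_{[k]}|$ for both processes.

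(ii) Replacing every pair $(Z_k,b_k)$ by $(-Z_k,-b_k)$ changes neither the path nor the joint law of the variables in (1). An estimator converging a.s. to $b_{[k]}$ would therefore also converge a.s. to $-b_{[k]}$.

**Remark 3.** Aliasing disappears if the path is observed on a whole interval $[0,T]$. Replace the averages over $j$ by averages over $[0,T]$, and maximize over $[0,\infty)$. A maximizer exists by the Riemann–Lebesgue lemma. The proof applies with $\omega_l=|Z_{[l]}|$, with $\eta_K$ in place of $\varepsilon_K$, and with $|D_T(u)|=|\sin(Tu/2)|/|Tu/2|$ in place of (5). It gives $T(\hat Z_{k,T}-|Z_{[k]}|)\to0$ a.s. for every $f$ and $k$.

**Remark 4.** It suffices to maximize over a grid in $[0,\pi]$ of mesh $o(1/n)$. In Step 2, compare $\hat\omega_n$ with the grid point $\theta_n$ nearest to $\omega_k$. Since $D_n(\omega_k-\theta_n)\to1$, inequality (7) still holds. This covers the fast Fourier transform of a sample padded with zeros to a length $\tilde n$ with $\tilde n/n\to\infty$.

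### 4.2. Consistency of the kernel density estimator

The $\zeta_k$ are i.i.d. with density $2\sum_{p\in\mathbb Z}f(z+2\pi p/\delta)$ on $[0,\pi/\delta]$. This is $2f(z)$ if $f$ vanishes outside $[-\pi/\delta,\pi/\delta]$. For a kernel $\kappa$ and bandwidths $h_N>0$, let

$$\hat f_{N,n}(z)=\frac1{Nh_N}\sum_{k=1}^N\kappa\Big(\frac{z-\hat Z_{k,n}}{h_N}\Big),\qquad\hat f_N(z)=\frac1{Nh_N}\sum_{k=1}^N\kappa\Big(\frac{z-\zeta_k}{h_N}\Big).$$

**Corollary 1.** *If $\kappa$ is Lipschitz continuous, then a.s. $\lim_{n\to\infty}n\|\hat f_{N,n}-\hat f_N\|_\infty=0$ for every $N$.*

*Proof.* If $L$ is a Lipschitz constant of $\kappa$, then

$$n\|\hat f_{N,n}-\hat f_N\|_\infty\leq\frac{L}{Nh_N^2}\sum_{k=1}^Nn|\hat Z_{k,n}-\zeta_k|,$$

and each summand tends to $0$ by Theorem 3. ∎

This gives [5, Theorem 5], with the frequencies read as in Theorem 3. Since $\hat f_N$ is an ordinary kernel estimator based on an i.i.d. sample, its pointwise and uniform consistency properties, surveyed in [16], pass to $\hat f_{N,n}$ when first $n\to\infty$ and then $N\to\infty$.

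For example, Nadaraya's theorem [10] states that the kernel estimator of a uniformly continuous density, based on an i.i.d. sample, converges to it uniformly a.s. under the following conditions:

$$\kappa\text{ is a density of bounded variation},\qquad h_N\to0,\qquad\sum_Ne^{-\gamma Nh_N^2}<\infty\ \text{ for all }\gamma>0.\tag{9}$$

The density of $\zeta_k$ jumps at the origin when $f(0)>0$, so we reflect the estimator there.

**Corollary 2.** *Let $f$ be continuous and vanish outside $[-\pi/\delta,\pi/\delta]$. Let $\kappa$ be even and Lipschitz continuous, and assume (9). Then*

$$\lim_{N\to\infty}\lim_{n\to\infty}\ \sup_{z\in\mathbb R}\big|\hat f_{N,n}(z)+\hat f_{N,n}(-z)-2f(z)\big|=0\quad\text{a.s.}$$

*Proof.* Let $g_N$ be the kernel estimator based on the i.i.d. sample $Z_{[1]},\dots,Z_{[N]}$ from $f$. Since $\zeta_k=|Z_{[k]}|$ and $\kappa$ is even, $\hat f_N(z)+\hat f_N(-z)=g_N(z)+g_N(-z)$. By Nadaraya's theorem and the symmetry of $f$, this converges uniformly to $2f$ a.s. Now apply Corollary 1. ∎

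## 5. Conclusion

The consistency of the iterated periodogram method rests on one probabilistic fact: after finitely many sinusoids are removed, the path is small in mean square. Inequality (3) turns this into a bound that is uniform in the frequency, and the comparison (7) identifies the peak and gives the rate. The stable law enters only through the series (1), whose amplitudes are distinct and square summable and whose phases are independent and uniform. This is why a single argument covers the whole range $0<\alpha<2$.
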